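# The covert capacity region of every finite multiple-access channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arumugam and Bloch found the covert capacity region of the binary-input multiple-access channel (MAC) under hypotheses that force a square-root law. We remove all of these hypotheses. On any finite MAC, each user either cannot send one covert bit or has optimal message length of order $n^a(\log n)^\beta$, with $a$ rational and $\beta\in\{0,1\}$. We determine the exact capacity region at these scales, and show that every rational $a\in(0,1]$ occurs. If only the hypothesis that the users cannot cancel at the warden to first order is dropped, the possible exponents of the total throughput are exactly $1/2$, $3/4$ and the rationals in $[5/6,1)$. For that class we also find the full message–key tradeoff. Finally, we solve the version with an unlimited common key.

## 1. Model and previous results

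We use the model of [1]. User $k\in\{1,\dots,K\}$ has a finite alphabet $\mathcal X_k$ containing an innocent letter $0$. The channel is memoryless with finite outputs. An input $x\in\mathcal X=\prod_k\mathcal X_k$ produces $Y\sim P_x$ at the receiver and $Z\sim Q_x$ at the warden. We write $P_0,Q_0$ for the all-zero input, and $P_{k,a},Q_{k,a}$ when user $k$ sends $a$ and the others send $0$. For binary inputs we abbreviate $P_{k,1},Q_{k,1}$ to $P_k,Q_k$.

User $k$ deterministically encodes one of $M_k$ messages and one of $L_k$ keys into $n$ letters. All messages and keys are uniform and independent, and the receiver knows the keys. Put $m_k=\log M_k$ and $\ell_k=\log L_k$. A code has average error probability $\varepsilon$ and divergence $\delta=D(\widehat Q\|Q_0^{\otimes n})$, where $\widehat Q$ is the law of $Z^n$.

Fix budgets $\delta_n\in(0,1]$ with $\delta_n=n^{-o(1)}$; they may be constant or tend to zero. A tuple $r\ge0$ is *achievable at scales* $N_k(n)$ if there are codes with
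$$\varepsilon\to0,\qquad \delta\le\delta_n,\qquad \liminf m_k/N_k\ge r_k .$$
A pair $(r,s)$ is achievable if also $\limsup \ell_k/N_k\le s_k$.

For a product law $p=p_1\times\dots\times p_K$, let $Q_p=\sum_xp(x)Q_x$. The *silent law* is the point mass at $0$. Put $\|v\|^2=\sum_{z:Q_0(z)>0}v(z)^2/Q_0(z)$. Call a channel **regular** if:

- **(R1)** $P_x\ll P_0$ and $Q_x\ll Q_0$ for all $x$, and $P_{k,a}\ne P_0$ for $a\neq0$.
- **(R2)** $Q_p\ne Q_0$ for every non-silent product law $p$.

**Previous results.** The square-root law is due to Bash, Goeckel and Towsley [2]. For one user on a finite channel, the nontrivial scales are $\sqrt n$, $\sqrt n\log n$ and $n$ [3, 4].

Arumugam and Bloch [1] treat regular binary-input MACs (their conditions on the receiver are implicit). They further assume that
$$\chi(\rho):=\Big\|\sum_k\rho_k(Q_k-Q_0)\Big\|^2>0\quad\text{for every probability vector }\rho. \tag{1}$$
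At scale $\sqrt{n\delta_n}$, their region is the union over $\rho$ of the boxes
$$r_k\le\sqrt{2/\chi(\rho)}\,\rho_kD(P_k\|P_0).$$
They find the key lengths on its boundary and sketch an extension to larger alphabets. When (1) fails, they suggest a scaling approaching $n^{2/3}$ [1, §IV], but prove no capacity theorem.

Bounhar, Sarkiss and Wigger [5] obtained the message–key tradeoff at the square-root scale, allowing general alphabets, local randomness and non-covert users. Cho and Lee [6] treated interference channels at the same scale. ZivariFard and Wang [7] studied positive covert rates on MACs with general message sets. To my knowledge, no previous work determines the scale or the region when (1) fails and the covert rate is zero, or classifies the possible scales.

## 2. New results

Let $\mathcal P$ be the compact set of product laws with $Q_p\ll Q_0$. For $p\in\mathcal P$ and a set $S$ of users, define
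$$d(p)=D(Q_p\|Q_0),\qquad \Delta(p)=\tfrac12\|Q_p-Q_0\|^2,$$
$$I_S(p)=I(X_S;Y\mid X_{S^c}),\qquad J_S(p)=I(X_S;Z).$$
Constants implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on the channel. We have $d\asymp\Delta$ on $\mathcal P$, and $d/\Delta\to1$ as $\Delta\to0$. Write $v(S)=\sum_{k\in S}v_k$. A *random* $p$ always takes finitely many values in $\mathcal P$. Define
$$\mathcal R(t)=\{R\ge0:\ \text{some random }p\text{ has }\mathbb E d(p)\le t\text{ and }R(S)\le\mathbb E I_S(p)\text{ for all }S\}.$$
Since $I_S$ increases with $S$, the largest value of $R_k$ on $\mathcal R(t)$ is
$$C_k(t)=\max\{\mathbb E I_{\{k\}}(p):\mathbb Ed(p)\le t\}.$$

**Theorem 1 (all channels).** On any finite MAC, each user $k$ is of exactly one of two types.

- *Mute:* every code satisfies $1-\varepsilon\le 1/M_k+O(\sqrt\delta)$.
- *Active:* as $t\downarrow0$, $C_k(t)\sim c_kg_k(t)$, where $c_k>0$ and
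$$g_k(t)=t^{\gamma_k}\log^{\beta_k}(1/t),\qquad \gamma_k\in\mathbb Q\cap[0,1),\quad\beta_k\in\{0,1\}.$$
If $\gamma_k=0$, then $\beta_k=0$.

Moreover, the Hausdorff limit
$$\mathcal C=\lim_{t\downarrow0}\{(R_k/g_k(t))_{k\text{ active}}:R\in\mathcal R(t)\}$$
exists. It is exactly the set of tuples achievable at scales $N_k=n\,g_k(\delta_n/n)$.

For regular channels the region is more explicit. Use coordinates $\pi_k=(p_k(a))_{a\ne0}$ and $\pi=(\pi_k)_k$. For $w=(w_{k,a})_{k,\,a\neq0}$, put
$$D^Y_k(w)=\sum_{a\neq0}w_{k,a}D(P_{k,a}\|P_0),\qquad D^Z_k(w)=\sum_{a\neq0}w_{k,a}D(Q_{k,a}\|Q_0).$$

**Theorem 2 (regular channels, with keys).** On a regular channel every user is active, with $\beta_k=0$. The exponent $\gamma_k\in(0,\frac12]$ is determined by
$$\max\{|\pi_k|:\Delta(p)\le t\}\asymp t^{\gamma_k}\qquad(t\downarrow0). \tag{2}$$
The Hausdorff limit
$$\mathcal B=\lim_{t\downarrow0}\{(t^{-\gamma_k}\pi_k)_k:\Delta(p)\le t\}$$
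exists and is semialgebraic. Let $\mathcal W$ be the closure of the set of vectors $(\mathbb E[\tau^{\gamma_k}b_k])_k$, over finitely supported random pairs $(\tau,b)\in[0,\infty)\times\mathcal B$ with $\mathbb E\tau\le1$. If all $\gamma_k$ are equal, then $\mathcal W=\operatorname{conv}\mathcal B$.

A pair $(r,s)$ is achievable at scales $n^{1-\gamma_k}\delta_n^{\gamma_k}$ if and only if some $w\in\mathcal W$ satisfies
$$r_k\le D^Y_k(w),\qquad s_k\ge[D^Z_k(w)-D^Y_k(w)]^+\qquad\text{for all }k.$$

For binary inputs satisfying (1), we have $\Delta\sim\frac12\|\sum_k\pi_k(Q_k-Q_0)\|^2$ near the silent law. Hence $\gamma_k=\frac12$ and $\mathcal W=\{w\ge0:\|\sum_k w_k(Q_k-Q_0)\|^2\le2\}$. This recovers the main theorem of [1]. The first case it excludes has a closed form.

**Corollary 3.** Take a regular channel with two binary users, and suppose $\chi(\rho)=0$. Then $\rho_1,\rho_2>0$ and
$$\kappa:=\min_{c\in\mathbb R}\|Q_{(1,1)}-Q_0-c(Q_1-Q_0)\|>0.$$
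At scale $n^{3/4}\delta_n^{1/4}$, the capacity region is the rectangle
$$r_1\le\Big(\frac2{\kappa^2}\Big)^{1/4}\sqrt{\frac{\rho_1}{\rho_2}}\,D(P_1\|P_0),\qquad r_2\le\Big(\frac2{\kappa^2}\Big)^{1/4}\sqrt{\frac{\rho_2}{\rho_1}}\,D(P_2\|P_0).$$

For example, take $Q_0=(\frac13,\frac13,\frac13)$, $Q_1=(\frac12,\frac16,\frac13)$, $Q_2=(\frac16,\frac12,\frac13)$ and $Q_{(1,1)}=(\frac16,\frac16,\frac23)$. Then $\kappa^2=\frac12$, and the region is $r_k\le\sqrt2\,D(P_k\|P_0)$.

**Theorem 4 (which scales occur).**

(a) For every rational $a\in(0,1)$ and $\beta\in\{0,1\}$, some channel has optimal total message length of order $n^a\delta_n^{1-a}(\log n)^\beta$.

(b) Over regular channels, the exponent $a=1-\min_k\gamma_k$ of the optimal total message length takes exactly the values
$$\{\tfrac12,\tfrac34\}\cup\big(\mathbb Q\cap[\tfrac56,1)\big).$$
In particular, it is never $2/3$.

(c) Every scale in (a) and (b) is attained by a two-user channel, and also by a binary-input channel. For each $K$, some regular channel with $K$ binary users attains $a=1-2^{-K}$.

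The conclusion of [1] asks for the region when the transmitters share a common key. We answer this when the key has unlimited length.

**Theorem 5 (common key).** Suppose all users and the receiver also share a common key of unlimited length. Then Theorem 1 holds with the constraint $\mathbb Ed(p)\le t$ replaced by $D(\mathbb EQ_p\|Q_0)\le t$. The only possible scales of an active user are $\sqrt{n\delta_n}$, $\sqrt{n\delta_n}\log n$ and $n$.

If every user has scale $\sqrt{n\delta_n}$, the region is the closure of the set of $r\ge0$ for which some finitely supported measure $\nu\ge0$ on $\mathcal P$ satisfies
$$r(S)\le\int I_S\,d\nu\ \text{ for all }S,\qquad\Big\|\int(Q_p-Q_0)\,d\nu\Big\|^2\le2 .$$

Fractional exponents arise because independent users make $Q_p$ a polynomial, rather than an affine, function of their input laws. We first reduce coding to a single-letter problem, uniformly in the input law. We then analyze that problem with real algebraic geometry.

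## 3. Finite-blocklength bounds

This section adapts the covert coding methods of [1, 3, 4] and MAC resolvability [8].

**Lemma 6.** For every code there is a random $p$ with $n\mathbb Ed(p)\le\delta$ such that, for all $S$,
$$(1-\varepsilon)m(S)\le n\mathbb EI_S(p)+\log2,\qquad m(S)+\ell(S)\ge n\mathbb EJ_S(p)-\delta .$$

*Proof.* We may assume $\delta<\infty$. The law $p^j$ of the input at time $j$ is a product law. Let $p$ be uniform on $p^1,\dots,p^n$. We have
$$\delta=\Big[\sum_jH(Z_j)-H(Z^n)\Big]+\sum_jd(p^j),$$
and both terms are nonnegative. Thus $p^j\in\mathcal P$ and $n\mathbb Ed\le\delta$.

Apply Fano's inequality to the messages in $S$, conditioning on all keys and all other messages. This gives
$$(1-\varepsilon)m(S)-\log 2\le\sum_j\big[H(Y_j|X_{S^c,j})-H(Y_j|X_j)\big]=n\mathbb EI_S .$$
Finally,
$$m(S)+\ell(S)\ge I(X_S^n;Z^n)\ge\sum_jH(Z_j)-\delta-\sum_jH(Z_j|X_{S,j})=n\mathbb EJ_S-\delta.\qquad\square$$

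**Lemma 7.** There is a constant $C$, depending only on the channel, with the following property. Let $p$ be random, let $\eta,\xi\in(0,\frac12)$, and put $\Lambda=\log(n/\xi)$. Suppose that
$$m(S)\le(1-\eta)n\mathbb EI_S-C\Lambda^2/\eta\quad\text{for all nonempty }S\subseteq\{k:M_k>1\},$$
$$m(S)+\ell(S)\ge(1+\eta)n\mathbb EJ_S+C\Lambda^2/\eta\quad\text{for all nonempty }S.$$
Then some code of these sizes has $\varepsilon\le\xi$ and $\delta\le n\mathbb Ed+\xi$.

*Proof.* **Input laws.** By Carathéodory's theorem, we may assume $p$ takes at most $2^{K+1}$ values. Assign a value of probability $\lambda$ to $\lfloor n\lambda\rfloor$ positions, and the silent law to the remaining positions. The resulting laws $p^1,\dots,p^n$ satisfy $\sum_jd(p^j)\le n\mathbb Ed$. The sums of $I_S$ and $J_S$ are within $O(1)$ of $n\mathbb EI_S$ and $n\mathbb EJ_S$.

Let $\tau=c(\xi/n)^2$ for a small constant $c$. In each $p^j_k$, move the mass of every letter of probability below $\tau$ to a most likely letter. Supports do not grow. Each of $d,I_S,J_S$ is a linear combination of entropies and linear functions, so it changes by $O(\sqrt\tau)$. Each sum over $j$ therefore changes by at most $\xi/2$. Every positive input probability is now at least $\tau^K$.

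**Concentration.** Draw all codeword letters independently from these laws. Define
$$i^Y_S=\sum_j\log\frac{P_{X_j}(Y_j)}{\Pr_{p^j}(Y_j\mid X_{S^c,j})},\qquad i^Z_S=\sum_j\log\frac{\Pr_{p^j}(Z_j\mid X_{S,j})}{Q_{p^j}(Z_j)} .$$
Each summand $U$ satisfies $\mathbb Ee^{-U}\le1$ and $|U|\le b$ almost surely, where $b$ is a large constant multiple of $\Lambda$.

For $v\le b$ we have $v^2\le(2+b)(e^{-v}-1+v)$. For $v\le0$ this follows from Taylor's formula, and for $v\ge0$ from $e^{-v}\ge(2-v)/(2+v)$. Hence $\mathbb EU^2\le(2+b)\mathbb EU$.

By Bernstein's inequality, except with probability $2e^{-u}$, each of these sums differs from its mean $\mu$ by at most
$$\sqrt{2(2+b)\mu u}+\tfrac43bu\le\eta\mu+O(bu/\eta).$$
Take $u=C'\Lambda$ with $C'$ large, and then take $C$ large. Outside an event of probability $O(e^{-u})$,
$$i^Y_S>m(S)+u,\qquad i^Z_S<m(S)+\ell(S)-u \tag{3}$$
for all sets $S$ in the respective hypotheses.

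**Reliability.** The receiver seeks the unique message tuple satisfying the first family of inequalities in (3). Consider a tuple that is wrong exactly on $S$. For it, $e^{i^Y_S}$ has mean at most $1$, so it passes with probability at most $e^{-m(S)-u}$. A union bound gives $\mathbb E\varepsilon=O(e^{-u})$.

**Covertness.** Let $\bar Q=\prod_jQ_{p^j}$. Condition on the transmitted indices, their codewords and $Z^n$. The index tuples that agree with the transmitted one exactly on $S$ form a fraction at most $e^{-m(S)-\ell(S)}$ of all tuples. The likelihood of each, divided by $\bar Q(Z^n)$, has conditional mean $e^{i^Z_S}$. Jensen's inequality and (3) give
$$\mathbb ED(\widehat Q\|\bar Q)\le\mathbb E\log\Big(1+\sum_{S\ne\emptyset}e^{i^Z_S-m(S)-\ell(S)}\Big)=O(nbe^{-u}).$$
Also,
$$\delta=\sum_jd(p^j)+D(\widehat Q\|\bar Q)+\sum_{z^n}(\widehat Q-\bar Q)(z^n)\log\frac{\bar Q(z^n)}{Q_0^{\otimes n}(z^n)} .$$
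Here $\widehat Q\ll\bar Q$, and the logarithm is $O(nb)$ on the support of $\bar Q$. By Pinsker's inequality,
$$\mathbb E\Big[\varepsilon+\Big|\delta-\sum_jd(p^j)\Big|\Big]=O\big((nb)^{3/2}e^{-u/2}\big).$$
This is at most $\xi/2$ for large $C'$, so some codebook has the required properties. ∎

## 4. Proof of Theorem 1

We use two standard facts.

**(F1)** [9, 10] Semialgebraic sets are closed under first-order definitions. A semialgebraic family of nonempty sets has a semialgebraic choice function. As $t\downarrow0$, a semialgebraic function of $t$ either vanishes identically or is asymptotic to $ct^\gamma$ with $c\ne0$ and $\gamma\in\mathbb Q$.

**(F2)** [10, 11] The real exponential field is o-minimal. In particular, a bounded function of $t>0$ that is first-order definable from real polynomials and $\log$ has a limit as $t\downarrow0$.

It follows that a uniformly bounded definable family of nonempty compact sets $A_t$ has a Hausdorff limit. Indeed, the $1$-Lipschitz functions $\operatorname{dist}(\cdot,A_t)$ converge pointwise by (F2), and hence uniformly on bounded sets. If the family is semialgebraic, so is its limit, by (F1).

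### Step 1: a semialgebraic substitute for mutual information

Fix $k$, and let $x_{-k}$ denote the inputs of the other users. For each pair $(x,y)$ put
$$V=\sum_{a}p_k(a)P_{(a,x_{-k})}(y),\qquad A_{xy}(p)=p(x)\big(\sqrt{P_x(y)}-\sqrt V\big)^2 .$$
Where $A_{xy}>0$ we have $V>0$, and we set $B_{xy}=2+P_x(y)/V$. Since $V\ge p_k(x_k)P_x(y)$ and $A_{xy}\le p_k(x_k)$,
$$B_{xy}\le2+1/A_{xy}. \tag{4}$$
For $v\ge0$ we have $v\log v-v+1\asymp(\sqrt v-1)^2\log(2+v)$, as one checks at $0$, $1$ and $\infty$. Taking $v=P_x(y)/V$, multiplying by $p(x)V$ and summing gives
$$I_{\{k\}}(p)\asymp\sum_{x,y:\,A_{xy}>0}A_{xy}\log B_{xy}. \tag{5}$$

Let $h=\sum_{x,y}A_{xy}$ and $h^*(t)=\max\{h(p):\Delta(p)\le t\}$. By (F1), either $h^*(t)=O(t)$, or $h^*(t)\sim ct^\gamma$ with $c>0$ and rational $\gamma\in[0,1)$.

### Step 2: if $h^*(t)=O(t)$, the user is mute

In this case $h\lesssim d$ on $\mathcal P$. Take a code with input marginals $p^j$. Consider an auxiliary channel that ignores user $k$ and draws $Y_j$ from $\sum_ap^j_k(a)P_{(a,x_{-k,j})}$. On this channel, the decoder finds message $k$ with probability at most $1/M_k$.

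The squared Hellinger distance $\sum(\sqrt P-\sqrt Q)^2$ is subadditive over products and bounds the squared total variation distance. Apply this for each fixed input sequence and average. The success probabilities on the true and auxiliary channels then differ by at most $(\sum_jh(p^j))^{1/2}=O(\sqrt\delta)$.

### Step 3: otherwise the user is active

If $\gamma=0$, then (5) gives $C_k(t)\asymp1$, and we put $\beta=0$.

Suppose $0<\gamma<1$, so that $h\lesssim\Delta^\gamma$ on $\mathcal P$. Let $f(t)=\max\{I_{\{k\}}(p):\Delta(p)\le t\}$. By (4), (5) and the monotonicity of $v\log(2+1/v)$,
$$t^\gamma\lesssim f(t)\lesssim t^\gamma\log(1/t).$$
We show that one of these two bounds is tight. For $u\ge2$, define
$$G_{xy}(u)=\sup\{A_{xy}(p)/\Delta(p)^\gamma:\ A_{xy}(p)>0,\ B_{xy}(p)\ge u\},$$
with $\sup\emptyset=0$. This function is bounded, nonincreasing and semialgebraic.

*Case 1: every $G_{xy}(u)$ tends to $0$ as $u\to\infty$.* By (F1), $G_{xy}(u)\lesssim u^{-\sigma}$ for some $\sigma>0$. Therefore
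$$A_{xy}\log B_{xy}\le\Delta^\gamma G_{xy}(B_{xy})\log B_{xy}\lesssim\Delta^\gamma .$$
So $f(t)\asymp t^\gamma$, and we put $\beta=0$.

*Case 2: some $G_{xy}$ has a positive limit.* For large $u$, choose $p(u)$ semialgebraically with $B_{xy}\ge u$ and $A_{xy}\gtrsim\Delta^\gamma>0$. By (4), $A_{xy}\le1/(u-2)$, so $\Delta(p(u))\to0$. By (F1), $\Delta(p(u))\sim c'u^{-\sigma}$ with $c',\sigma>0$.

Taking $u=(2c'/t)^{1/\sigma}$ gives $\Delta(p(u))\sim t/2$. By (5), $f(t)\gtrsim t^\gamma\log(1/t)$, and we put $\beta=1$.

In both cases $I_{\{k\}}\lesssim d^\gamma\log^\beta(T/d)$ for a large constant $T$. If $T$ is large enough, $t^\gamma\log^\beta(T/t)$ is increasing and concave on the range of $d$. Jensen's inequality gives the upper bound in
$$C_k(t)\asymp t^\gamma\log^\beta(1/t),$$
and a deterministic $p$ gives the lower bound.

By Carathéodory's theorem, $\mathcal R(t)$ is a definable family of compact sets. So (F2) shows that $C_k/g_k$ converges to a positive constant and that $\mathcal C$ exists.

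### Step 4: $\mathcal C$ is the capacity region

*Converse.* Given a code, put $R_k=[(1-\varepsilon)m_k-\log2]^+/n$. For any $S$, apply Lemma 6 to $\{k\in S:R_k>0\}$ and use the monotonicity of $I_S$. This shows $R\in\mathcal R(\delta_n/n)$. Since $N_k\to\infty$ and $\mathcal C$ is closed downward in the nonnegative orthant, every achievable tuple lies in $\mathcal C$.

*Achievability.* Let $r\in\mathcal C$, $\xi=\delta_n/n$ and $t_n=(\delta_n-\xi)/n$. Choose $R^{(n)}\in\mathcal R(t_n)$ with $nR_k^{(n)}/N_k\to r_k$. Here $\Lambda=O(\log n)$, so we can let $\eta\to0$ slowly enough that $\Lambda^2/\eta^2=o(N_k)$ for every active $k$.

Put $M_k=\lfloor\exp((1-2\eta)nR^{(n)}_k)\rfloor$ for active users with $r_k>0$, and $M_k=1$ for all others. With sufficiently long keys, Lemma 7 applies and achieves $r$.

Taking $\delta_n\to0$ shows that an active user is not mute. ∎

## 5. Proofs of Theorem 2 and Corollary 3

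Define $\gamma_k$ by (2), using (F1). By (R2) and compactness, $\Delta\to0$ forces $\pi\to0$, so $\gamma_k>0$. Letting only user $k$ transmit shows $\gamma_k\le\frac12$. In particular, $|\pi_k|\lesssim d^{\gamma_k}$.

The set $\mathcal B$ exists and is semialgebraic by the remark after (F2), and it contains $0$. Replacing $\Delta$ by $d$ in its definition gives the same limit, because $d/\Delta\to1$.

We use an averaging principle. If $\phi$ is bounded on $\mathcal P$, vanishes at the silent law, and is $o(d^{\gamma_k})$ as $d\to0$, then
$$\sup\{\mathbb E|\phi(p)|:\mathbb Ed(p)\le t\}=o(t^{\gamma_k}). \tag{6}$$
Indeed, $|\phi|\le\eta d^{\gamma_k}+C_\eta d$ for every $\eta>0$, and Jensen's inequality applies.

**The limiting weights.** We claim that the sets $\mathcal W(t)=\{(t^{-\gamma_k}\mathbb E\pi_k)_k:\mathbb Ed\le t\}$ converge to $\mathcal W$.

Given $(\tau,b)$, choose for each of its values a law with $d\le\tau t$ and $\pi_k=(\tau t)^{\gamma_k}(b_k+o(1))$. This shows that every point of $\mathcal W$ is a limit of points of $\mathcal W(t)$.

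Conversely, take a random $p$ with $\mathbb Ed\le t$. Put $\tau=d(p)/t$. Let $b(p)$ be a point of $\mathcal B$ nearest to $(d(p)^{-\gamma_k}\pi_k)_k$, with $b=0$ for the silent law. Then $\pi_k-d^{\gamma_k}b_k=o(d^{\gamma_k})$. By (6), $t^{-\gamma_k}\mathbb E\pi_k=\mathbb E[\tau^{\gamma_k}b_k]+o(1)$ uniformly. This proves the claim.

If all $\gamma_k$ equal $\gamma$, then $\mathbb E\tau^\gamma\le1$ and $0\in\mathcal B$ give $\mathcal W\subseteq\operatorname{conv}\mathcal B$. Taking $\tau=1$ gives equality.

**Linearization.** For any set $T$ of users with $k\notin T$, we claim that
$$I(X_k;Y\mid X_T)=D^Y_k(\pi)+o(d^{\gamma_k}). \tag{7}$$
The event $X_T\ne0$ has probability $O(|\pi|)$, which is bounded by a positive power of $d$. It contributes at most $O(|\pi|)H(X_k)=O(|\pi|\,d^{\gamma_k}\log(1/d))=o(d^{\gamma_k})$.

Given $X_T=0$ and $X_k=a$, the output law is $V_a=P_{k,a}+O(|\pi|)$, and $V_a\ll P_0$. Its average over $a\sim p_k$ is $\bar V=V_0+O(|\pi_k|)$. The mutual information given $X_T=0$ is therefore
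$$\sum_{a\ne0}p_k(a)D(V_a\|V_0)-D(\bar V\|V_0)=D_k^Y(\pi)+o(|\pi_k|).$$
This proves (7). The same argument applies to $Z$.

Let a random $p$ with $\mathbb Ed\le t$ correspond to $w\in\mathcal W(t)$. The chain rule, (6) and (7) give, uniformly,
$$\mathbb EI_S=\sum_{k\in S}t^{\gamma_k}\big(D^Y_k(w)+o(1)\big),\qquad \mathbb EJ_S=\sum_{k\in S}t^{\gamma_k}\big(D^Z_k(w)+o(1)\big). \tag{8}$$
By (R1), $D^Y_k(w)\asymp|w_k|$. Hence $C_k(t)\asymp t^{\gamma_k}$, in agreement with the notation of Theorem 1.

**Converse.** Apply Lemma 6 and pass to a subsequence on which the corresponding points of $\mathcal W(\delta_n/n)$ converge to some $w\in\mathcal W$. By (8),
$$m_k/N_k\le D_k^Y(w)+o(1),\qquad(m_k+\ell_k)/N_k\ge D^Z_k(w)-o(1).$$
These imply the stated inequalities.

**Achievability.** Given $w\in\mathcal W$, choose points of $\mathcal W(t_n)$ converging to it, with $t_n$ and $\xi$ as in Step 4. Put
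$$M_k=\Big\lfloor e^{N_k[D^Y_k(w)-\zeta]^+}\Big\rfloor,\qquad L_k=\Big\lceil e^{N_k([D^Z_k(w)-D^Y_k(w)]^++2\zeta)}\Big\rceil .$$
For each $\zeta>0$, (8) shows that Lemma 7 applies for small fixed $\eta$ and all large $n$. Letting $\zeta\to0$ slowly completes the proof of Theorem 2. ∎

**Proof of Corollary 3.** By (R2), $Q_1,Q_2\neq Q_0$, so $\rho_1,\rho_2>0$. Put $\lambda=\rho_1/\rho_2$ and $v=Q_1-Q_0$. Then $Q_2-Q_0=-\lambda v$. Write
$$Q_{(1,1)}-Q_1-Q_2+Q_0=cv+v^\perp,$$
where $v^\perp$ is orthogonal to $v$. Thus $\|v^\perp\|=\kappa$, and
$$2\Delta=(\pi_1-\lambda\pi_2+c\pi_1\pi_2)^2\|v\|^2+\kappa^2\pi_1^2\pi_2^2 .$$
The first term vanishes on the curve $\pi_1=\lambda\pi_2/(1+c\pi_2)$, so (R2) forces $\kappa>0$.

If $\Delta\le t$, then $\pi_1\pi_2\le\sqrt{2t}/\kappa$ and $\pi_1=\lambda\pi_2+O(\sqrt t)$. On the curve, the first of these conditions is also sufficient. Hence $\gamma_1=\gamma_2=\frac14$, and $\mathcal B$ is the segment from $0$ to $(2/\kappa^2)^{1/4}(\lambda^{1/2},\lambda^{-1/2})$. Now apply Theorem 2. ∎

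## 6. Proof of Theorem 4

### Building a warden

Let $F=(F_1,\dots,F_J)$ be a polynomial map in $\pi$ with $F(0)=0$ that is affine in each block $\pi_k$ separately. Write $F(x)$ for its value at the point mass on $x$, so that $F(\pi)=\sum_xp(x)F(x)$. For small $c>0$, define
$$Q_x(i,\pm)=\frac{1\pm cF_i(x)}{2J},\qquad 1\le i\le J.$$
This warden channel has full support, and $\Delta$ is a constant multiple of the squared Euclidean norm $|F(\pi)|^2$.

Except in part (a), let the receiver see $X$ with probability $\frac12$ and a uniform element of $\mathcal X$ otherwise. The channel is then regular whenever $0$ is the only zero of $F$ on $\mathcal P$.

### Part (a)

Write $1-a=i/j$ with $1\le i<j$. Give each of two users $j$ non-innocent letters, with probabilities $u_1,\dots,u_j$ and $v_1,\dots,v_j$. Let $F$ have components
$$u_l-v_l\ \ (l\le j),\qquad u_{l+1}-u_lv_1\ \ (l<j),\qquad u_j .$$
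By induction, $u_l$ and $v_l$ equal $u_1^l+O(|F|)$, so $u_1^j=O(|F|)$. Hence $q:=u_iv_i\lesssim\Delta^{i/j}$. On the curve $u_l=v_l=s^l$ we have $q\asymp\Delta^{i/j}$.

Let the receiver observe the indicator that both users send letter $i$. For $\beta=1$ the observation is noiseless. For $\beta=0$ it passes through a binary symmetric channel with crossover probability $\frac14$.

For both users, $I_{\{k\}}\le I(X;Y)\lesssim q\log^\beta(e/q)$. On the curve, $I_{\{k\}}\asymp q\log^\beta(1/q)$. As in Step 3, $C_k(t)\asymp t^{i/j}\log^\beta(1/t)$, and Theorem 1 gives the claim.

For a binary-input version, make each of the $2j$ variables a separate user. The receiver observes the AND of the users $u_i$ and $v_i$ in the same way. The same estimates hold, and all other users are mute.

### Part (b): the gaps

For a regular channel put $F(\pi)=Q_p-Q_0$. By (2), $a=1-1/(2\theta)$, where $\theta$ is the least exponent such that
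$$|F(\pi)|\gtrsim|\pi|^\theta\quad\text{on }\mathcal P .$$
This is the Łojasiewicz exponent of $F$ on $\mathcal P$. It is rational and at least $1$. We must exclude $\theta\in(1,2)\cup(2,3)$. Write
$$F(\pi)=L\pi+q(\pi)+O(|\pi|^3),$$
with $L$ linear and $q$ homogeneous quadratic.

If $\theta>1$, there is a sequence of nonzero $\pi\to0$ with $F(\pi)=o(|\pi|)$. Along a subsequence, $\pi/|\pi|\to v\ge0$, and $Lv=0$. Then $F(sv)=O(s^2)$, so $\theta\ge2$.

If $\theta>2$, choose the sequence with $F(\pi)=o(|\pi|^2)$. Then also $L(\pi/|\pi|^2)\to-q(v)$. The image of the nonnegative orthant under $L$ is a finitely generated cone, and so it is closed. Hence $Lw=-q(v)$ for some $w\ge0$. Now $F(sv+s^2w)=O(s^3)$, so $\theta\ge3$.

### Part (b): all remaining values occur

We first construct a polynomial map $G$ on a unit cube, vanishing only at $0$, with a prescribed Łojasiewicz exponent $\theta$. For $\theta=1,2$, take $G(y)=y^\theta$. For larger $\theta$ we use a cusp, a classical source of fractional exponents (see [12]).

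Write a rational $\theta\ge3$ as $N+2+i/m$, with integers $N\ge1$, $m\ge2$ and $0\le i<m$. In variables $y_0,\dots,y_m$, let $G$ have components
$$y_jy_l-y_{j'}y_{l'}\ \ (j+l=j'+l'),\qquad y_m^2-y_0^3,\qquad y_0^Ny_i^2 .$$

*The only zero is $0$.* Suppose $G(y)=0$. If $y_0>0$, then $y_iy_{m-i}=y_0y_m>0$, so the last component is nonzero. Hence $y_0=y_m=0$. The relations $y_j^2=y_{j-1}y_{j+1}$ then give $y=0$.

*The exponent is at least $\theta$.* On the curve $y_j=s^{1+j/(2m)}$ we have $|y|\asymp s$ and $|G|=s^\theta$.

*The exponent is at most $\theta$.* Suppose $G(y)=o(|y|^\theta)$ along a sequence of nonzero points. Then $y\to0$. Every limit point $v$ of $y/|y|$ satisfies the quadratic relations and $v_m=0$. Descending induction gives $v_1=\dots=v_m=0$. So $|y|\sim y_0$, and every component of $G$ is $o(y_0^3)$.

It follows that $y_m\sim y_0^{3/2}$ and $y_jy_{m-j}\sim y_0^{5/2}$. Since $y_{m-j}\lesssim y_0$, every $y_j$ is $\gtrsim y_0^{3/2}$. Therefore $y_{j-1}y_{j+1}\sim y_j^2$, that is, the second differences of $j\mapsto\log y_j$ tend to zero. Thus $y_j\sim y_0^{1+j/(2m)}$. The last component of $G$ is then asymptotic to $y_0^\theta$, a contradiction.

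We now turn $G$ into a map $F$ that is affine in each user's variables. Let $D=\deg G$.

- *Binary inputs.* Use $D$ users for each variable, with probabilities $y_j^{(1)},\dots,y_j^{(D)}$, and put $y_j=y_j^{(1)}$. Let $E$ list the differences $y_j^{(l)}-y_j$. Obtain $\tilde G$ from $G$ by replacing each power with a product of distinct copies.
- *Two users.* User 2 has letter probabilities $y_j$. User 1 has a letter of probability $u_\mu$ for each monomial $\mu$ of degree $1,\dots,D$. Let $E$ list $u_{y_j}-y_j$, and $u_{\mu y_j}-u_\mu y_j$ for $\deg\mu<D$. Obtain $\tilde G$ by replacing each monomial $\mu$ with $u_\mu$.

In both cases $F=(E,\tilde G)$ satisfies
$$|F|\asymp|E|+|G(y)|,\qquad |y|\le|\pi|\lesssim|y|+|E|.$$
Every small $y\ge0$ extends to a valid $\pi$ with $E=0$. Hence $F$ vanishes only at $0$ and has exponent $\theta$. This proves (b) and the first sentence of (c).

### The exponent $1-2^{-K}$

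We use repeated squaring, as in the standard extremal examples for Łojasiewicz inequalities (see [13]). With $K$ binary users, take
$$F=(\pi_2-\pi_1,\ \ \pi_3-\pi_1\pi_2,\ \dots,\ \ \pi_K-\pi_1\cdots\pi_{K-1},\ \ \pi_1\cdots\pi_K).$$
Induction gives $\pi_1\cdots\pi_j=\pi_1^{2^{j-1}}+O(|F|)$. Thus $\pi_1^{2^{K-1}}\lesssim|F|$ and $|\pi|\lesssim\pi_1+|F|$. Where the first $K-1$ components vanish, $|F|=\pi_1^{2^{K-1}}$. So $\theta=2^{K-1}$ and $a=1-2^{-K}$. ∎

**Remark.** Time sharing is unnecessary under (1), but the convex hull in Theorem 2 cannot be omitted. With four binary users, take
$$F=(\pi_1-\pi_2,\ \pi_3-\pi_4,\ \pi_1\pi_2+\pi_3\pi_4+7\pi_1\pi_3).$$
Then all $\gamma_k=\frac14$, and $\mathcal B=\{(u,u,v,v)\ge0:u^2+v^2+7uv\le c^2\}$ for some $c>0$. The largest symmetric point has coordinates $c/3$ in $\mathcal B$, but $c/2$ in its convex hull.

## 7. Proof of Theorem 5

**Coding.** For the converse, let $p$ be the conditional input law at a uniformly random time, given that time and the common key. It is a product law. The Fano bound of Lemma 6 is unchanged. By convexity,
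$$\delta\ge\sum_jD(\widehat Q_j\|Q_0)\ge nD(\mathbb EQ_p\|Q_0),$$
where $\widehat Q_j$ is the law of $Z_j$.

For achievability, round the values of $p$ as in Lemma 7. Let the common key select independent copies $p^1,\dots,p^n$ of $p$, together with random codebooks drawn from them. The warden's law is then exactly $(\mathbb EQ_p)^{\otimes n}$. The summands of $i^Y_S$ are independent, have mean $\mathbb EI_S$, and obey the same bounds as before. So the reliability proof of Lemma 7 applies. Approximating the finitely many selection probabilities by rationals makes the key uniform, at arbitrarily small cost in $\varepsilon$ and $\delta$.

**Scales.** Let $C_k^{\rm c}(t)$ be the analogue of $C_k(t)$ under the new constraint. Put $\mathcal X'=\{x:Q_x\ll Q_0\}$. Let $\mathcal X^\circ$ consist of those $x\in\mathcal X'$ for which $Q_x$ lies in the smallest face of $\operatorname{conv}\{Q_x:x\in\mathcal X'\}$ containing $Q_0$.

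Since $Q_0$ is in the relative interior of that face, some law $\mu$ with support exactly $\mathcal X^\circ$ has $\sum_x\mu(x)Q_x=Q_0$. Since faces of polytopes are exposed by linear functionals,
$$D(\mathbb EQ_p\|Q_0)\le t\quad\Longrightarrow\quad\mathbb E\,p(\mathcal X'\setminus\mathcal X^\circ)\lesssim\sqrt t . \tag{9}$$

Fix $k$. Call $\{x,x'\}\subseteq\mathcal X'$ an *edge* if $x$ and $x'$ differ only in coordinate $k$ and $P_x\ne P_{x'}$.

*There is no edge.* In a code with finite $\delta$, the receiver's law does not depend on message $k$. The user is mute.

*Some edge lies inside $\mathcal X^\circ$.* Write $\mu$ as a mixture of point masses and, with positive weight, the uniform law on that edge. All of these are product laws, so $C_k^{\rm c}(t)\asymp1$.

*Edges exist, but none lies inside $\mathcal X^\circ$.* Use the uniform law on an edge with probability $c\sqrt t$, and the silent law otherwise. This gives $C_k^{\rm c}(t)\gtrsim\sqrt t$.

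For an upper bound, condition on $p$ and $x_{-k}$, and let $q$ be the conditional probability that $X\notin\mathcal X^\circ$. All inputs in $\mathcal X^\circ$ with this $x_{-k}$ have the same receiver law. So the conditional mutual information is at most $H_{\rm b}(q)+q\log|\mathcal X_k|$, where $H_{\rm b}$ is binary entropy. By (9) and concavity, $C_k^{\rm c}(t)\lesssim\sqrt t\log(1/t)$. There are two subcases.

- Suppose some edge has $x\in\mathcal X^\circ$ and $P_{x'}\not\ll P_x$. Write $\mu$ as a mixture of point masses. Replace the point mass at $x$ by the law on this edge that gives $x'$ probability $c\sqrt t$. This attains order $\sqrt t\log(1/t)$.
- Otherwise the conditional mutual information is $O(q)$. This is trivial if $q=1$. If $q<1$, bound it by $\sum_ap_k(a)D(P_{(a,x_{-k})}\|P_x)$, where $x\in\mathcal X^\circ$ extends $x_{-k}$. By (9), $C_k^{\rm c}(t)\asymp\sqrt t$.

The existence of the limits and the argument of Step 4 now carry over unchanged.

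**The formula.** Given a feasible random $p$, take $\nu$ to be its law divided by $(1+o(1))\sqrt t$. Conversely, given $\nu$ and $\eta>0$, give $p$ the law $(1-\eta)\sqrt t\,\nu$, with the remaining mass on the silent law. Since $D(Q\|Q_0)\sim\frac12\|Q-Q_0\|^2$, letting $t\to0$ and then $\eta\to0$ gives both inclusions. ∎

## 8. Scope

Covertness is measured by relative entropy, as in [1]; we make no claim for a total variation budget. The key tradeoff in Theorem 2 is for the deterministic encoders of [1]. For a general channel, the region in Theorem 1 is a limit of single-letter regions and need not have a closed form. Our examples with new exponents rely on exact algebraic relations among the transition probabilities.
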